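# Optimal partial regularity for stationary harmonic maps at a singular or degenerate free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary points of $\int_M d^\beta|Dv|^2$ with free boundary data, where $d$ is the distance to the boundary of an $m$-manifold $M$. For sphere targets and $|\beta|<1$, Moser and Roberts proved Hölder continuity off a closed set whose boundary part is $\mathcal H^{m-2+\beta}$-null. We prove partial $C^\infty$ regularity up to the boundary for every closed target and every $\beta>-1$. For $\beta\ne0$ we show that the boundary singular set is $(m-3)$-rectifiable and has locally finite $\mathcal H^{m-3}$ measure. The dimension $m-3$ is optimal. For minimisers with $\beta>0$, the optimal dimension is $m-4$.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian manifold with boundary, of dimension $m\ge3$ and not necessarily complete. Let $N\subset\mathbb R^n$ be a smooth closed submanifold. Let $d$ be a smooth function on $M$ that is positive in the interior and vanishes to exactly first order on $\partial M$. The main example equals $\operatorname{dist}(\cdot,\partial M)$ near $\partial M$. For $\beta>-1$, which is the range where $d^\beta$ is locally integrable, put
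$$E_\beta(v)=\frac12\int_M d^\beta|Dv|_g^2\,d\mathrm{vol}_g .$$
This is the Dirichlet energy of the metric $d^{2\beta/(m-2)}g$.

We consider maps $v\in W^{1,2}_{\rm loc}(\operatorname{int}M;N)$ with finite energy on compact subsets of $M$. Compact sets and supports may meet $\partial M$. As in [MR], $v$ is *stationary* (with free boundary data) if it is critical for two kinds of variations:

- the variations $\pi_N(v+t\psi)$, where $\psi\in C_c^\infty(M;\mathbb R^n)$ and $\pi_N$ is the nearest point projection;
- composition with flows of compactly supported vector fields tangent to $\partial M$.

It is *minimising* if no modification on a compact subset of $M$ lowers the energy. Minimising maps are stationary. We write $\operatorname{sing}v$ for the closed set of points of $M$ having no neighbourhood in which $v$ is $C^\infty$, up to and including the boundary.

### Previous results

In the interior, $\mathcal H^{m-2}(\operatorname{sing}v)=0$ by Evans [E] for spheres and Bethuel [B] for general $N$. A recent preprint of Jiang, Li and Yu [JLY] shows that the interior singular set can have dimension $m-2$. For $\beta=0$, partial regularity up to the free boundary is covered by Scheven [Sv].

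For stationary maps with $\beta\neq0$, the best result I know is the following.

> **Theorem** (Moser–Roberts [MR, Theorem 1.1]). If $N=\mathbb S^{n-1}$, $|\beta|<1$ and $v$ is stationary, then $v$ is Hölder continuous off a closed set $\Sigma$ with $\mathcal H^{m-2}(\Sigma\cap\operatorname{int}M)=0$ and $\mathcal H^{m-2+\beta}(\Sigma\cap\partial M)=0$.

General targets and higher regularity are left open in [MR]. For minimisers on a Euclidean half-space with $|\beta|<1$, Roberts [R] proved partial regularity for general targets. Wang, Xiang and Zheng [WXZ] refined this by quantitative stratification, again only for minimisers. The work [MPS] on fractional harmonic maps treats a different problem, in which only the boundary values are constrained.

### New results

**Theorem A.** *Let $N$ be any closed manifold, let $\beta>-1$, and let $v:M\to N$ be stationary.*

*(a) $\mathcal H^{m-2}(\operatorname{sing}v)=0$.*

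*(b) Let $\beta\ne0$ and $k=m-3$. Then $\operatorname{sing}v\cap\partial M$ is countably $k$-rectifiable and has locally finite $\mathcal H^k$ measure. Moreover, for compact $\mathcal K\subset\partial M$ and $0<\sigma\le1$, the set $\operatorname{sing}v\cap\mathcal K$ can be covered by $C\sigma^{-k}$ balls of radius $\sigma$. Here $C$ depends on $v$ only through an energy bound on a fixed neighbourhood of $\mathcal K$. In particular, for $m=3$ the boundary singular set is locally finite.*

*(c) If $\beta>0$ and $v$ is minimising, then (b) holds with $k=m-4$. For $m=3$ this means $\operatorname{sing}v\cap\partial M=\emptyset$.*

**Theorem B (sharpness).**

*(i) For $-1<\beta<0$ and $m\ge3$, there is a stationary map from the Euclidean half-space to the round $\mathbb S^2$ whose singular set is an $(m-3)$-plane in the boundary.*

*(ii) For $\beta>-1$ and $m\geq4$, there is a minimising map from the half-space to $\mathbb S^2$ whose boundary singular set is an $(m-4)$-plane.*

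*(iii) For $\beta>-1$ and $m\ge4$, the examples of [JLY] yield stationary maps with $\dim(\operatorname{sing}v\cap\partial M)=m-3$.*

Thus Theorem A removes the restrictions on the target and on $\beta$, and it replaces Hölder continuity by smoothness. For $\beta\neq0$ it also lowers the dimension bound at the boundary by $1+\beta$, to its optimal value, and adds rectifiability and a measure bound. Part (b) is new even for spheres and $0<|\beta|<1$. I do not claim (b) for $\beta=0$. The preprint [JLY] is used only in Theorem B(iii).

### Method

At small energy, interior regularity gives $|Dv|\le\kappa/d$ with $\kappa$ small. We test the equation with tangent fields that are parallel along the normal lines to the boundary. The use of moving frames goes back to Hélein and to [B], and frames built by parallel transport are classical in gauge theory. Here Hardy's inequality controls their connection for every $\beta>-1$. This replaces the weighted Hardy space theory of [MR].

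We then study limit energy measures, in the spirit of Lin [Li]. For $\beta\ne0$ they do not charge the boundary. For $0<|\beta|<1$ this follows from Marstrand's theorem, an idea used for fractional harmonic maps in [MPS]. For $\beta\ge1$ it follows from a Pohozaev-type inequality. Two Liouville theorems then determine the dimensions. The passage from these to measure bounds follows the method of Naber and Valtorta [NV], and we give the argument in full.

## 2. Preliminaries

### Local form

Let $H=\{x=(x',y)\in\mathbb R^{m-1}\times\mathbb R:\ y\ge0\}$. Balls $B_r(z)$ are relatively open balls in $H$, and $B_r=B_r(0)$. For $z=(z',0)$ put
$$Q_r(z)=\{|x'-z'|<r,\ 0<y\le r\},\qquad Q_r=Q_r(0).$$
The spaces $L^p_\beta$ and $W^{1,2}_\beta$ refer to the measure $y^\beta dx$. We write $D_\xi v=\xi^a\partial_av$, sum over repeated indices other than $m$, and set
$$s=m-2+\beta>0 .$$

In Fermi coordinates near a boundary point, the energy is $\frac12\int y^\beta|Dv|_A^2\,dx$. Here $|Dv|_A^2=A^{ab}\partial_av\cdot\partial_bv$ and $A^{ab}=(d/y)^\beta\sqrt{\det g}\,g^{ab}$. After a linear change of $x'$, a dilation and multiplication by a constant, $A$ is smooth and symmetric on $\overline{B_{10}}$, with
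$$\tfrac12I\le A\le2I,\qquad|DA|\le1,\qquad A^{am}=0\quad(a<m).\tag{2.1}$$
Let $\mathrm{II}$ be the second fundamental form of $N$. A stationary map $v\in W^{1,2}_\beta(B_{10};N)$ satisfies
$$\int y^\beta A^{ab}\big(\partial_av\cdot\partial_b\psi+\mathrm{II}_v(\partial_av,\partial_bv)\cdot\psi\big)\,dx=0,\tag{2.2}$$
$$\int y^\beta\Big[\Big(\operatorname{div}X+\beta\frac{X^m}{y}\Big)A^{ab}+X^l\partial_lA^{ab}-2A^{al}\partial_lX^b\Big]\partial_av\cdot\partial_bv\,dx=0\tag{2.3}$$
for all smooth $\psi,X$ compactly supported in $B_{10}$ with $X^m=0$ on $\partial H$. For $z\in\partial H$, the map $v(z+r\,\cdot)$ satisfies the same equations with coefficients $A(z+r\,\cdot)$.

Equation (2.2) extends to bounded, compactly supported $\psi\in W^{1,2}_\beta$. Indeed, such a $\psi$ is a limit, in $W^{1,2}_\beta$ and almost everywhere, of uniformly bounded smooth test functions. For $\beta\le0$, reflect evenly and mollify, using that $|y|^\beta$ is an $A_2$ weight. For $\beta>0$, mollify the translates $\psi(x',y+t)$ and let $t\downarrow0$.

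Constants $c,C>0$ may depend on $m,\beta,N,A$ unless stated otherwise.

### Quoted results

**(R1) Interior regularity** ([B], with the estimates of [Sn]). Fix a family of metrics on the unit ball of $\mathbb R^m$ that is uniformly elliptic and bounded in every $C^l$. There are $\varepsilon,C_l>0$ such that any stationary harmonic map $u$ into $N$ for one of these metrics, with $\|Du\|_{L^2}\le\varepsilon$, is smooth in the ball of radius $\frac12$. It satisfies $|D^lu|\le C_l\|Du\|_{L^2}$ there, for all $l\ge1$.

Since $m\ge3$, the energy $\int y^\beta|Dv|_A^2$ is the Dirichlet energy of a smooth metric in $\{y>0\}$. After rescaling, (R1) applies uniformly on the balls $B_r(x',y)$ with $r\le y/2$.

**(R2) Linear theory** ([TTV, Theorem 1.1 and §2.1]). Let $\beta>-1$ and let $A$ be smooth and satisfy (2.1). Suppose $w\in W^{1,2}_\beta(B_1)$ satisfies $\int y^\beta ADw\cdot D\psi=\int y^\beta f\psi$ for all $\psi\in C_c^\infty(B_1)$. If $p>m+\max(\beta,0)$, there are $\alpha,C>0$, depending only on $m,\beta,p$, such that
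$$\|w\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|w\|_{L^2_\beta(B_1)}+\|f\|_{L^p_\beta(B_1)}\big).$$
If $f\in C^{l,\alpha}_{\rm loc}(B_1)$, then $w\in C^{l+2,\alpha}_{\rm loc}(B_1)$.

**(R3) Marstrand's theorem** ([Ma, Theorem 14.10]). Let $\mu$ be a Radon measure on $\mathbb R^m$. If $\lim_{r\to0}r^{-s}\mu(B_r(x))$ exists in $(0,\infty)$ on a set of positive $\mu$-measure, then $s$ is an integer.

**(R4) Compactness of minimisers** ([Lu]; see also [Si, §2.9]). Let $u_j$ be energy minimising maps from a ball into $N$, for metrics converging smoothly to a smooth metric. If $u_j$ converges weakly in $W^{1,2}$, it converges strongly in $W^{1,2}_{\rm loc}$. (Varying the metric only changes the energies in the comparison argument by factors $1+o(1)$.)

For a finite measure $\nu$ on $\partial H$ and a given integer $k\ge0$, put
$$b_\nu(z,r)=r^{-k-2}\inf_L\int_{B_r(z)}\operatorname{dist}(\cdot,L)^2\,d\nu,$$
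where $L$ ranges over affine $k$-planes in $\partial H$. In the next two results, $1\le k<m-1$.

**(R5) Discrete Reifenberg theorem** ([NV, Theorem 3.4], [Mi, Theorem 1.1]). There are $\delta_R,C_R>0$, depending only on $m$, with the following property. Let $G$ be a finite subset of a ball of radius $t$ in $\partial H$. Let $0<r_z\le t$ for $z\in G$, with the balls $B_{r_z/2}(z)$ disjoint, and put $\nu=\sum_{z\in G}r_z^k\delta_z$. If
$$\int_{B_\ell(x)}\int_0^\ell b_\nu(z,\rho)\frac{d\rho}\rho\,d\nu(z)\le\delta_R\ell^k\qquad\text{for all }x\in\partial H,\ \ell\le2t,$$
then $\nu(G)\le C_Rt^k$.

**(R6) Rectifiability criterion** ([AT]). Let $S\subset\partial H$ be compact with $\mathcal H^k(S)<\infty$, and let $\nu=\mathcal H^k|_S$. If $\int_0^1b_\nu(z,r)\,dr/r<\infty$ for $\nu$-a.e. $z$, then $S$ is countably $k$-rectifiable.

### Monotonicity

Fix a smooth nonincreasing $\varphi$ on $[0,\infty)$ with $\varphi(t)=3-t$ on $[0,2]$ and $\varphi=0$ on $[4,\infty)$. For $z\in\partial H$ with $|z|\le3$, and $0<r\le2$, put $q_z(x)=A(z)^{-1}(x-z)\cdot(x-z)$ and
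$$\mathcal E(z,r)=r^{-s}\int_{B_r(z)}y^\beta|Dv|^2,\qquad\theta(z,r)=r^{-s}\int y^\beta\varphi(q_z/r^2)|Dv|_A^2 .$$

**Lemma 2.1.** *For a suitable constant $C_0$, the function $\Theta(z,r)=e^{C_0r}\theta(z,r)$ is continuous and nondecreasing in $r$. For $r\le1$,*
$$c\,\mathcal E(z,r)\le\Theta(z,r)\le C\mathcal E(z,3r),\tag{2.4}$$
$$r^{-s-2}\int_{B_r(z)}y^\beta|D_{x-z}v|^2\le C\big(\Theta(z,2r)-\Theta(z,r)\big).\tag{2.5}$$

*Proof.* Estimate (2.4) follows from (2.1). With $\varphi'$ evaluated at $q_z/r^2$, set
$$I_1=r^{-s-2}\int y^\beta|\varphi'|\,q_z|Dv|_A^2,\qquad I_2=r^{-s-2}\int y^\beta|\varphi'|\,|D_{x-z}v|^2 .$$
Then $r\partial_r\theta=2I_1-s\theta$. Insert $X=\varphi(q_z/r^2)(x-z)$ in (2.3). On its support $A(x)A(z)^{-1}=I+O(r)$, so
$$|s\theta-2I_1+4I_2|\le Cr(\theta+I_1).$$
Eliminating $I_1$ gives $r\partial_r\theta+C_0r\theta\ge cI_2$. Hence $r\partial_r\Theta\ge cI_2$. Since $|\varphi'|=1$ on $B_r(z)$, integration from $r$ to $2r$ gives (2.5). ∎

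## 3. Small energy regularity

In the next two lemmas, $A$ is any smooth symmetric matrix field on $\overline{Q_1}$ satisfying (2.1), and the constants do not depend on $A$. The map $v\in W^{1,2}_\beta(Q_1;N)$ is smooth in $Q_1$ and satisfies (2.2) for test functions supported in $\{|x'|<1,\ 0\le y<1\}$. We write $\|\cdot\|$ for the norm of $L^2_\beta(Q_1)$ and assume
$$\kappa:=\sup_{Q_1}y|Dv|\le1,\qquad\varepsilon:=\|Dv\|\le1 .$$

Call a scalar test function $\zeta$ *admissible* if $\partial_y\zeta=0$ on $\partial H$. Then $\partial_y\zeta=O(y)$, and the block form of $A$ gives
$$|\operatorname{div}(y^\beta AD\zeta)|\le Cy^\beta\|\zeta\|_{C^2},\qquad\int y^\beta ADF\cdot D\zeta=-\int F\operatorname{div}(y^\beta AD\zeta).\tag{3.1}$$
The identity holds for every $F$ smooth in $Q_1$ with $DF\in L^2_\beta$ and $F=O(1+\log^2y)$. This is because the boundary term on $\{y=t\}$ is $O(t^{1+\beta}\log^2t)$ as $t\downarrow0$.

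**Lemma 3.1.** *For every admissible $\zeta$,*
$$\Big|\int y^\beta A^{ab}\partial_av\,\partial_b\zeta\Big|\le C\kappa(\kappa+\varepsilon)\|\zeta\|_{C^2}.$$

The direct bound from (2.2) is $C\varepsilon^2\sup|\zeta|$. The gain here is the factor $\kappa$.

*Proof.* Put $TF(x',y)=\int_y^1F(x',t)\,dt/t$. Extending $F$ by zero, we have $TF(x',y)=\int_1^\infty F(x',\lambda y)\,d\lambda/\lambda$. Minkowski's inequality gives Hardy's inequality
$$\|TF\|\le\frac2{1+\beta}\|F\|.\tag{3.2}$$

*Step 1: a parallel field.* Fix a unit vector $\xi\in\mathbb R^n$. Let $P(v)$ be the orthogonal projection onto $T_vN$, and let $\nabla_a=P(v)\partial_a$ be the pull-back connection. Define a smooth section $Y$ of $v^*TN$ over $Q_1$ by
$$\nabla_yY=0,\qquad Y(x',1)=P(v(x',1))\xi .$$
Then $|Y|\le1$, and $|\nabla Y|\le C\kappa$ at $y=1$. For $a<m$,
$$|\nabla_y\nabla_aY|=|R^N(\partial_yv,\partial_av)Y|\le C\kappa|Dv|/y .$$
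Thus $|\nabla Y|\le C\kappa(1+T|Dv|)$, and (3.2) gives
$$\|\nabla Y\|\le C\kappa.\tag{3.3}$$
Since $\partial_aY=\nabla_aY+\mathrm{II}_v(\partial_av,Y)$, we have $Y\in W^{1,2}_\beta\cap L^\infty$. We may therefore test (2.2) with $\zeta Y$. The term containing $\mathrm{II}$ vanishes because $Y$ is tangent. With $\omega_a=Y\cdot\partial_av$, we obtain
$$\Big|\int y^\beta A^{ab}\omega_a\partial_b\zeta\Big|=\Big|\int y^\beta\zeta A^{ab}\partial_av\cdot\nabla_bY\Big|\le C\kappa\varepsilon\sup|\zeta|.\tag{3.4}$$

*Step 2: $\omega$ is almost exact.* Define
$$\phi(x',y)=\xi\cdot v(x',1)-\int_y^1\omega_m(x',t)\,dt .$$
Then $\partial_y\phi=\omega_m$. For $a<m$, the function $\omega_a-\partial_a\phi$ vanishes at $y=1$, and
$$\partial_y(\omega_a-\partial_a\phi)=\partial_yY\cdot\partial_av-\partial_aY\cdot\partial_yv=-\nabla_aY\cdot\partial_yv .$$
Hence $|\omega-D\phi|\le C\kappa\,T|\nabla Y|$. By (3.2) and (3.3),
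$$\|\omega-D\phi\|\le C\kappa^2.\tag{3.5}$$

*Step 3: $\phi$ is close to $\xi\cdot v$.* The fields $Y$ and $P(v)\xi$ agree at $y=1$, and their $y$-derivatives are bounded by $C\kappa/y$. So $|Y-P(v)\xi|\le C\kappa|\log y|$. Since $\partial_y(\phi-\xi\cdot v)=(Y-P(v)\xi)\cdot\partial_yv$, it follows that
$$|\phi-\xi\cdot v|\le C\kappa^2\log^2y .$$
By (3.1),
$$\Big|\int y^\beta AD(\phi-\xi\cdot v)\cdot D\zeta\Big|\le C\kappa^2\|\zeta\|_{C^2}.$$
Together with (3.4) and (3.5), this proves the lemma, since $\xi$ was arbitrary. ∎

**Lemma 3.2.** *There is a constant $C_1$ such that for each $\tau\in(0,\frac14)$ there is $\varepsilon_1\in(0,1)$ with the following property. If $\kappa$, $\varepsilon$ and $\sup|DA|$ are at most $\varepsilon_1$, then $|Dv(0,\tau)|\le C_1\kappa$.*

*Proof.* The constant $C_1$ is fixed below, independently of $\tau$. Suppose the claim fails for some $\tau$. Then there are $v_j,A_j$ with $\kappa_j,\varepsilon_j,\sup|DA_j|\to0$ and $|Dv_j(0,\tau)|>C_1\kappa_j$. In particular $\kappa_j>0$. The functions $w_j=(v_j-v_j(0,1))/\kappa_j$ satisfy
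$$|Dw_j|\le1/y,\qquad|w_j|\le1+|\log y|,\qquad|\operatorname{div}(y^\beta A_jDw_j)|\le C\kappa_jy^{\beta-2}.$$
Along a subsequence, $A_j$ converges in $C^1$ to a constant matrix $A_*$. By interior $W^{2,p}$ estimates, we may also assume $w_j\to w$ in $C^1_{\rm loc}$ of the open cylinder. Thus $|Dw(0,\tau)|\ge C_1$ and $|w|\le1+|\log y|$. Lemma 3.1, (3.1) and dominated convergence give
$$\int w\operatorname{div}(y^\beta A_*D\zeta)=0\quad\text{for all admissible }\zeta.\tag{3.6}$$

Let $w^\delta$ be the mollification of $w$ in $x'$ at scale $\delta<\frac14$. On $Q_{3/4}$ it satisfies (3.6), so it is smooth for $y>0$. Each of its $x'$-derivatives is $O_\delta(1+|\log y|)$, and
$$A_*^{mm}\partial_y(y^\beta\partial_yw^\delta)=-y^\beta\sum_{a,b<m}A_*^{ab}\partial_a\partial_bw^\delta .$$
Hence $y^\beta\partial_yw^\delta$ has a uniform limit $\gamma_0(x')$ as $y\downarrow0$. Apply Green's formula in (3.6), with $\zeta$ independent of $y$ near $\partial H$. This gives $\int\gamma_0(x')\zeta(x',0)\,dx'=0$, so $\gamma_0=0$.

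Integrating the equation in $y$ now gives $\partial_yw^\delta=O_\delta(y(1+|\log y|))$. So $w^\delta\in W^{1,2}_\beta(B_{1/2})$, and it is a weak solution in the sense of (R2) with $f=0$. Its $L^2_\beta$ norm is bounded in terms of $m$ and $\beta$ alone. Therefore $|Dw^\delta|\le C'$ on $B_{1/4}$, with $C'$ independent of $\delta$, $\tau$ and the sequence. Letting $\delta\to0$ gives a contradiction if $C_1=C'+1$. ∎

We return to a stationary map $v$ on $B_{10}$.

**Proposition 3.3.** *For every $\beta>-1$ there are $\varepsilon_0,r_0,\alpha,C>0$ with the following property. If $z\in\partial H$, $|z|\le2$, $r\le r_0$ and $\mathcal E(z,r)\le\varepsilon_0$, then $v\in C^\infty(B_{r/50}(z))$ and*
$$\|v(z+r\,\cdot)\|_{C^{1,\alpha}(B_{1/50})}\le C .$$

*Proof.* Choose, in this order,
$$p>m+\max(\beta,0),\qquad\gamma\in(0,1)\ \text{ with }\ 2p(1-\gamma)<1+\beta,\qquad\tau\in(0,\tfrac14)\ \text{ with }\ C_1\tau\le(\tau/2)^\gamma .$$
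Let $r_0=\varepsilon_1(\tau)$, and rescale so that the given ball is $B_1$. By Lemma 2.1,
$$\mathcal E(z,t)\le C\mathcal E(z,\tfrac12)\le C\varepsilon_0\qquad\text{for }z\in\partial H\cap B_{1/2},\ t\le\tfrac16 .$$
For $x=(x',y)\in Q_{1/12}$ we have $B_{y/2}(x)\subset B_{2y}(x',0)$. Hence $y^{2-m}\int_{B_{y/2}(x)}|Dv|^2\le C\varepsilon_0$. If $\varepsilon_0$ is small, (R1) shows that $v$ is smooth in $Q_{1/12}$ with $y|Dv|\le C\sqrt{\varepsilon_0}$. After decreasing $\varepsilon_0$, Lemma 3.2 applies to the rescaling of $v$ on every cylinder $Q_t(z)\subset Q_{1/12}$.

For such a cylinder put $\kappa(z,t)=\sup_{Q_t(z)}y|Dv|$. If $x\in Q_{\tau t/2}(z)$, then $Q_{y/\tau}(x',0)\subset Q_t(z)$. Lemma 3.2 on this smaller cylinder gives $y|Dv(x)|\le C_1\tau\kappa(z,t)$. Thus
$$\kappa(z,\tau t/2)\le(\tau/2)^\gamma\kappa(z,t).$$
Iteration yields $|Dv|\le Cy^{\gamma-1}$ on $Q_{1/24}$.

By the choice of $\gamma$, the function $f=-A^{ab}\mathrm{II}_v(\partial_av,\partial_bv)$ is bounded in $L^p_\beta(B_{1/24})$. Now (R2) gives the $C^{1,\alpha}$ estimate. If $v\in C^{l+1,\alpha}_{\rm loc}$, then $f\in C^{l,\alpha}_{\rm loc}$, so $v\in C^{l+2,\alpha}_{\rm loc}$ by (R2). Hence $v$ is smooth. ∎

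Define the compact set
$$S(v)=\{z\in\operatorname{sing}v\cap\partial H:\ |z|\le1\}.$$
By (2.4), there is $\varepsilon_*>0$ such that $\Theta(z,r)<\varepsilon_*$ implies $\mathcal E(z,r)\le\varepsilon_0$. Proposition 3.3 and monotonicity give
$$\Theta(z,r)\ge\varepsilon_*\qquad\text{for }z\in S(v),\ 0<r\le1.\tag{3.7}$$

## 4. Blow-up limits

In Sections 4 and 5 we assume $\beta\ne0$. Fix $\Lambda>0$, on which constants may now depend. Let $\mathcal V$ be the class of stationary maps on $B_{10}$ with energy at most $\Lambda$. For the proof of Theorem A(c), we restrict $\mathcal V$ to minimisers.

Take $v_j\in\mathcal V$, radii $r_j\to0$, and points $z_j\in\partial H$ with $z_j\to z_*$, $|z_*|\le1$. Put
$$u_j=v_j(z_j+r_j\,\cdot),\qquad A_j=A(z_j+r_j\,\cdot),\qquad A_*=A(z_*).$$
By Lemma 2.1, the energies of $u_j$ are bounded on compact subsets of $H$. Along a subsequence, $u_j\rightharpoonup u$ in $W^{1,2}_{\rm loc}(\{y>0\})$ and
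$$y^\beta\,\partial_au_j\cdot\partial_bu_j\,dx\rightharpoonup\mu_{ab}$$
as Radon measures on the closed half-space $H$. The matrix of measures $(\mu_{ab})$ is positive semidefinite. We call $\mu=A_*^{ab}\mu_{ab}$, together with these data, a *blow-up limit*. By (2.3),
$$\int\Big(\operatorname{div}X+\beta\frac{X^m}y\Big)d\mu=2\int A_*^{al}\partial_lX^b\,d\mu_{ab}\tag{4.1}$$
for all $X\in C_c^\infty(H;\mathbb R^m)$ tangent to $\partial H$. Note that $X^m/y$ is smooth on $H$.

For $p\in\partial H$ put
$$\Theta_\mu(p,R)=R^{-s}\int\varphi\big(A_*^{-1}(x-p)\cdot(x-p)/R^2\big)\,d\mu .$$
If $p_j\to p$ in $\partial H$, then $\Theta_{v_j}(z_j+r_jp_j,r_jR)\to\Theta_\mu(p,R)$. So $\Theta_\mu$ is bounded and nondecreasing in $R$. Let
$$S(\mu)=\{p\in\partial H:\ \Theta_\mu(p,0+)\ge\varepsilon_*\}.$$
Proposition 3.3 gives:
$$\text{near each }p\in\partial H\setminus S(\mu),\quad u_j\to u\text{ in }C^1\ \text{ and }\ \mu_{ab}=y^\beta\partial_au\cdot\partial_bu\,dx.\tag{4.2}$$

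Call $p\in\partial H$ a *vertex* if $\Theta_\mu(p,\cdot)$ is constant, and let $V(\mu)$ be the set of vertices. We record three facts.

**(V1)** If $p$ is a vertex, then $(x-p)^b\mu_{ab}=0$ for all $a$, by (2.5) and semidefiniteness. Taking $X=\zeta(x)(x-p)$ in (4.1) gives $\int(s\zeta+D_{x-p}\zeta)\,d\mu=0$. Thus dilation about $p$ by a factor $\lambda$ multiplies the $\mu$-measure of sets by $\lambda^s$.

**(V2)** If $\xi\in\partial H$ and $\xi^b\mu_{ab}=0$ for all $a$, then $\mu$ is invariant under translations along $\xi$. To see this, take $X=\zeta\xi$ in (4.1).

**(V3)** By (V1) and (V2), $\mu$ is invariant along the difference of any two vertices. So $V(\mu)$ is empty or an affine subspace, and $\Theta_\mu(p,R)$ takes a single value for $p\in V(\mu)$, $R>0$.

The map $x\mapsto A_*^{1/2}x$ preserves $H$ and multiplies $y$ by a constant. We may therefore assume $A_*=I$ in the proofs of Lemmas 4.1, 4.2 and 4.4. We write $f_\delta(y)=y/(y+\delta)$.

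**Lemma 4.1.** *Every blow-up limit satisfies $\mu(\partial H)=0$.*

*Proof.* Suppose first that $0<|\beta|<1$, so that $s$ is not an integer. The computation of Lemma 2.1, applied to (4.1), has no error terms. It works for every smooth, nonincreasing, compactly supported profile $\varphi$. Approximating an indicator function shows that $R^{-s}\mu(B_R(p))$ is nondecreasing for $p\in\partial H$. Its limit as $R\downarrow0$ is finite, and is positive on $S(\mu)$. So $\mu(S(\mu))=0$ by (R3). Also $\mu(\partial H\setminus S(\mu))=0$ by (4.2).

Now let $\beta\ge1$. Apply (2.3) to $u_j$ with $X=\zeta f_\delta(y)e_m$, where $0\le\zeta\in C_c^\infty(H)$. Since $0\le f_\delta\le1$,
$$\int y^\beta\zeta\Big[\Big(f_\delta'+\beta\frac{f_\delta}y\Big)|Du_j|_{A_j}^2-2f_\delta'A_j^{mm}|\partial_yu_j|^2\Big]\le C(\zeta)$$
for all $\delta>0$ and all large $j$. The bracket is at least
$$\Big(\frac{f_\delta}y-f_\delta'\Big)|Du_j|_{A_j}^2=\frac y{(y+\delta)^2}|Du_j|^2_{A_j}.$$
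Letting $\delta\downarrow0$ gives $\int y^{\beta-1}\zeta|Du_j|_{A_j}^2\le C(\zeta)$. Hence $\int_{\{y<t\}}\zeta\,d\mu\le C(\zeta)t$ for all $t>0$. ∎

**Lemma 4.2.** *If $\dim V(\mu)\ge m-2$, then $\mu=0$.*

*Proof.* We may assume that $V(\mu)$ contains $L=\{x_{m-1}=y=0\}$. Fix $x$ with $y>0$. For small $R$, the family of balls
$$\lambda B_R(x)+\xi\qquad(1\le\lambda\le2,\ \xi\in L,\ |\xi|\le1)$$
has at least $c_xR^{1-m}$ disjoint members, all in a fixed bounded set. By (V1) and (V3), each has measure at least $\mu(B_R(x))$. So
$$\mu(B_R(x))\le C_xR^{m-1}=o(R^{m-2}).$$
By (R1), $u_j\to u$ smoothly near $x$. Together with Lemma 4.1, this shows that $\mu_{ab}=y^\beta\partial_au\cdot\partial_bu\,dx$ on all of $H$.

Write $(x_{m-1},y)=(\rho\cos\vartheta,\rho\sin\vartheta)$. By (V1), $u$ depends only on $\vartheta\in(0,\pi)$. The Euler–Lagrange equation says that $((\sin\vartheta)^\beta u')'$ is normal to $N$. Therefore $(\sin\vartheta)^\beta|u'|$ is a constant $c_0$, and
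$$|Du|=c_0\,\rho^{-1}(\sin\vartheta)^{-\beta},\qquad\mu=c_0^2\,\rho^{\beta-2}(\sin\vartheta)^{-\beta}\,dx .$$
Suppose $c_0\ne0$. Local finiteness of $\mu$ then forces $0<\beta<1$. At a point $p\in\partial H\setminus L$ we get $\mu(B_R(p))=O(R^{m-\beta})=o(R^s)$, so $p\notin S(\mu)$. By (4.2), $Du$ is bounded near $p$. This contradicts the formula for $|Du|$. ∎

**Lemma 4.3.** *Let $k\ge0$, and suppose that every blow-up limit with $\dim V\ge k+1$ vanishes. Then every blow-up limit with $\dim V(\mu)\ge k$ satisfies $S(\mu)\subset V(\mu)$.*

*Proof.* Suppose $p\in S(\mu)\setminus V(\mu)$. Along some sequence $R_i\downarrow0$, the measures $R_i^{-s}\mu_{ab}(p+R_i\,\cdot)$ converge to measures $\mu'_{ab}$. These again form a blow-up limit: use the centres $z_j+r_jp$ and radii $r_jR_i$, with $j=j(i)$ sufficiently large. We have $\Theta_{\mu'}(0,R)=\Theta_\mu(p,0+)\ge\varepsilon_*$ for all $R$. So $\mu'\ne0$ and $0\in V(\mu')$.

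For $p'\in V(\mu)$, the identity $(x-p')^b\mu_{ab}=0$ becomes $(p-p')^b\mu'_{ab}=0$ in the limit. The vectors $p-p'$ span a space of dimension at least $k+1$. By (V2), $\dim V(\mu')\ge k+1$, a contradiction. ∎

**Lemma 4.4.** *Let $\beta>0$ and let $\mathcal V$ consist of minimisers. If $V(\mu)\neq\emptyset$ and $\dim V(\mu)\ge m-3$, then $\mu=0$.*

*Proof.* By Lemma 4.2 we may assume $V(\mu)=L=\mathbb R^{m-3}\times\{0\}$. Lemmas 4.2 and 4.3 give $S(\mu)\subset L$. By (R4) and Lemma 4.1, $\mu_{ab}=y^\beta\partial_au\cdot\partial_bu\,dx$ on $H$. By (4.2) and $\beta>0$, the function $1/y$ is locally $\mu$-integrable on $H\setminus L$.

Write $x=(x'',\rho\omega)$, with $x''\in\mathbb R^{m-3}$ and $\omega$ in the upper hemisphere $\mathbb S^2_+$, so that $y=\rho\omega_3$. By (V1), $u$ depends only on $\omega$. Hence
$$d\mu=\rho^\beta F(\omega)\,dx''\,d\rho\,d\omega\qquad\text{for some }F\ge0 .$$

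Let $\zeta=\chi(x'')h(\rho)$, where $\chi\in C_c^\infty(\mathbb R^{m-3})$ and $h\in C_c^\infty(0,\infty)$ are nonnegative and nonzero. (If $m=3$, take $\chi=1$.) The vector $D\zeta(x)$ lies in the span of $L$ and $x$, so $\partial_a\zeta\,\mu_{am}=0$. Insert $X=\zeta f_\delta(y)e_m$ in (4.1). For $y>0$ we have $0\le f_\delta'\le1/y$, and $f'_\delta\to0$ as $\delta\downarrow0$. Dominated convergence and integration by parts in $\rho$ give
$$0=\int\Big(\partial_y\zeta+\beta\frac\zeta y\Big)d\mu=\beta\Big(\int\chi\Big)\Big(\int h\,\rho^{\beta-1}d\rho\Big)\int_{\mathbb S^2_+}\Big(\frac1{\omega_3}-\omega_3\Big)F\,d\omega .$$
Thus $F=0$ almost everywhere. ∎

This already proves Theorem A(c) for $m=3$. Indeed, blowing up a fixed map at a fixed point of $S(v)$ gives a limit with vertex $0$, by monotonicity. That limit is nonzero by (3.7), which contradicts Lemma 4.4.

## 5. Size and rectifiability

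Let $k=m-3$ in case (b), and $k=m-4\ge0$ in case (c). By Section 4, all blow-up limits satisfy
$$\dim V(\mu)\ge k+1\ \Rightarrow\ \mu=0,\qquad\quad\dim V(\mu)\ge k\ \Rightarrow\ S(\mu)\subset V(\mu).\tag{5.1}$$
Throughout this section $v\in\mathcal V$ and $S=S(v)$. All constants are uniform over $\mathcal V$, and all balls are centred on $\partial H$. We write $D_Lv$ for the restriction of $Dv$ to a linear subspace $L$.

**Lemma 5.1.** *There is $K\ge16$ such that, for all $z\in S$, $r\le K^{-2}$ and $(k+1)$-dimensional linear subspaces $L\subset\partial H$,*
$$r^{-s}\int_{B_{Kr}(z)}y^\beta|D_Lv|^2+\Theta(z,Kr)-\Theta(z,r/K)\ge\frac1K .$$

*Proof.* Otherwise there are counterexamples $v_j,z_j,r_j,L_j$ with $K=j\to\infty$. Pass to a blow-up limit $\mu$ with $L_j\to L$. Then $0\in V(\mu)$, and $\xi^b\mu_{ab}=0$ for all $\xi\in L$. By (V2), $L\subset V(\mu)$, so $\mu=0$ by (5.1). This contradicts (3.7). ∎

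Fix this $K$ and put $W(z,r)=\Theta(z,4Kr)-\Theta(z,r/K)$. By monotonicity, for $0<t_1\le t_2\le K^{-2}$,
$$\int_{t_1}^{t_2}W(z,r)\frac{dr}r\le\log(4K^2)\,\big(\Theta(z,4Kt_2)-\Theta(z,t_1/K)\big).\tag{5.2}$$

**Lemma 5.2.** *For every finite Borel measure $\nu$ on $S$, every $z_0\in\partial H$ and every $r\le K^{-2}$,*
$$b_\nu(z_0,r)\le Cr^{-k}\int_{B_r(z_0)}W(z,r)\,d\nu(z).$$

*Proof.* We may assume that $\nu$ is a probability measure on $S\cap B_r(z_0)$, with mean $\bar z$. Let $\lambda_1\ge\dots\ge\lambda_{m-1}$ be the eigenvalues of its covariance matrix on $\partial H$, with orthonormal eigenvectors $\xi_i$. Then $r^{k+2}b_\nu(z_0,r)=\sum_{i>k}\lambda_i$. So it suffices to prove
$$\lambda_{k+1}\le Cr^2\int W(z,r)\,d\nu(z).\tag{5.3}$$
If $W(\cdot,r)\ge1/(2K)$ on $S\cap B_r(z_0)$, this follows from $\lambda_{k+1}\le4r^2$. Otherwise choose $z_1$ in that set with $W(z_1,r)<1/(2K)$.

For every $x$,
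$$\lambda_i\xi_i=\int\big((z-\bar z)\cdot\xi_i\big)(z-x)\,d\nu(z).$$
Apply $Dv(x)$ and use the Cauchy–Schwarz inequality. With $L=\operatorname{span}(\xi_1,\dots,\xi_{k+1})$, this gives
$$\lambda_{k+1}|D_Lv(x)|^2\le(k+1)\int|D_{x-z}v(x)|^2\,d\nu(z).$$
Integrate against $y^\beta dx$ over $B_{Kr}(z_1)$. By Lemma 5.1, the left side is at least $\lambda_{k+1}r^s/(2K)$. For $z\in B_r(z_0)$ we have $B_{Kr}(z_1)\subset B_{2Kr}(z)$. So by (2.5) the right side is at most $Cr^{s+2}\int W(z,r)\,d\nu$. This proves (5.3). ∎

**Lemma 5.3.** *There are $\eta,C>0$ with the following property. Let $r\le K^{-2}/4$, let $G\subset S\cap B_r(z_0)$ be finite, and let $0<r_z\le r$ for $z\in G$. Suppose that $|z-z'|\ge\max(r_z,r_{z'})$ for distinct $z,z'\in G$, and that*
$$\Theta(z,16Kr)-\Theta(z,r_z/K)\le\eta\qquad\text{for all }z\in G.$$
*Then $\sum_{z\in G}r_z^k\le Cr^k$.*

*Proof.* Let $k=0$ and suppose that $z,z'\in G$ are distinct. Lemma 5.2 for $\delta_z+\delta_{z'}$, at centre $z$ and radius $2|z-z'|$, gives $\frac18\le C\eta$. So $\#G\le1$ if $\eta$ is small.

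Let $k\ge1$ and put $\nu_t=\sum_{z\in G,\,r_z\le t}r_z^k\delta_z$. We prove, by induction from small to large scales $t=2^{-i}r$, that
$$\nu_t(B_t(x))\le C_Rt^k\quad\text{for all }x.\tag{5.4}$$
For small $t$ we have $\nu_t=0$. The case $t=r$ is the lemma.

Assume (5.4) at all such scales up to $t/2$. Then
$$\nu_\rho(B_{2\rho}(x))\le C(m)\rho^k\quad\text{for all }x\text{ and }\rho\le2t.\tag{5.5}$$
To see this, choose a scale $t'=2^{-i}r$ in $(\rho/8,\rho/4]$. The atoms with $r_z\le t'$ are controlled by covering $B_{2\rho}(x)\cap\partial H$ with boundedly many balls of radius $t'$. The remaining atoms are $t'$-separated, so their number is bounded.

Fix $x_0$ and let $\nu$ be the restriction of $\nu_t$ to $B_t(x_0)$. Let $z$ be an atom of $\nu$. If $B_\rho(z)$ contains no other atom, then $b_\nu(z,\rho)=0$. Otherwise the separation hypothesis shows that every atom $z'\in B_\rho(z)$, including $z$, has $r_{z'}\le\rho$. In both cases, Lemma 5.2 gives
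$$b_\nu(z,\rho)\le C\rho^{-k}\int_{B_\rho(z)}W(z',\rho)\,\mathbf 1_{\{r_{z'}\le\rho\}}\,d\nu(z')\qquad(\rho\le 2t).$$
If $r_{z'}\le\rho\le2t$, separation and (5.5) give $\nu(B_\rho(z'))\le\nu_\rho(B_\rho(z'))\le C\rho^k$. For $\ell\le2t$, Fubini's theorem, (5.2) and (5.5) now yield
$$\int_{B_\ell(x)}\int_0^\ell b_\nu(z,\rho)\frac{d\rho}\rho\,d\nu(z)\le C\int_{B_{2\ell}(x)}\int_{r_{z'}}^\ell W(z',\rho)\frac{d\rho}\rho\,d\nu_\ell(z')\le C\eta\,\ell^k .$$
If $C\eta\le\delta_R$, then (R5) gives (5.4) at scale $t$. ∎

Fix this $\eta$.

**Lemma 5.4.** *For each $q\ge2$ there is $0<\delta\le\min(1/q,1/(16K))$ with the following property. Let $z\in S$, $r\le\delta^2$ and $E\in\mathbb R$, with $\Theta(z,r/K)\le E-\eta$. Then the set*
$$Z=\{z'\in S\cap B_r(z):\ \Theta(z',\delta r)\ge E-\delta,\ \ \Theta(z',r/\delta)\le E\}$$
*is empty if $k=0$, and lies within distance $r/q$ of an affine $(k-1)$-plane if $k\ge1$.*

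*Proof.* Otherwise there are counterexamples $v_j,z_j,r_j,E_j$ with $\delta_j\to0$. In each set $Z_j$, choose $k+1$ points such that each one after the first has distance at least $r_j/q$ from the affine span of the previous ones. Since $Z_j\neq\emptyset$, the numbers $E_j$ are bounded.

Pass to a blow-up limit with $E_j\to E$. The rescaled points converge to $k+1$ affinely independent vertices, at which $\Theta_\mu\equiv E$. By (3.7), $0\in S(\mu)$. So $0\in V(\mu)$ by (5.1), and $\Theta_\mu(0,1/K)=E$ by (V3). But the hypothesis gives $\Theta_\mu(0,1/K)\le E-\eta$. ∎

**Proposition 5.5.** *There are $r_1,C>0$ such that, for $0<\sigma\le r\le r_1$, every $\sigma$-separated subset of $S$ contained in a ball of radius $r$ has at most $C(r/\sigma)^k$ points.*

*Proof.* The number $q$ is chosen below. Take $\delta$ from Lemma 5.4 and put $r_1=\delta^2$. Fix $\sigma$. For $E\in\mathbb R$, let $\mathcal P(E)$ be the supremum of $(\sigma/r)^k\#F$ over all $r\in[\sigma,r_1]$ and all $\sigma$-separated sets $F\subset S$ that lie in a ball of radius $r$ and satisfy
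$$\Theta(z,r/\delta)\le E\quad\text{for all }z\in F .$$
Then $\mathcal P(E)<\infty$, and $\mathcal P(E)=0$ for $E<0$.

Take such $r$ and $F$. For $z\in F$, let $r_z$ be the least $t\in[\sigma,r]$ with $\Theta(z,t/K)\ge E-\eta$. If there is no such $t$, let $r_z=r$. Repeatedly select a point $z\in F$ with largest $r_z$ among those not covered by the balls $B_{r_{z'}}(z')$ already selected. This gives $G\subset F$ with
$$F\subset\bigcup_{z\in G}B_{r_z}(z),\qquad|z-z'|\ge\max(r_z,r_{z'})\quad\text{for distinct }z,z'\in G.$$
At most $C(m)$ points of $G$ have $r_z=r$, and Lemma 5.3 applies to the others. Hence
$$\sum_{z\in G}r_z^k\le C_2r^k,\tag{5.6}$$
where $C_2$ is independent of $q$ and $\delta$.

We now count $F\cap B_{r_z}(z)$ for $z\in G$. If $r_z<\sigma/\delta^2$, this set has at most $C(\delta)\le C(\delta)(r_z/\sigma)^k$ points. Otherwise $r_z>\sigma$, so $\Theta(z,r_z/K)\le E-\eta$ by continuity. Apply Lemma 5.4 at radius $r_z$, and split the points into two groups.

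- The points in $Z$ are covered by $C_3q^{k-1}$ balls of radius $r_z/q\ge\sigma$, with $C_3=C_3(m)$. Their number is at most $C_3q^{-1}(r_z/\sigma)^k\,\mathcal P(E)$.
- Each remaining point $z'$ satisfies $\Theta(z',\delta r_z)<E-\delta$. These points are covered by $C(\delta)$ balls of radius $\delta^2r_z\ge\sigma$. Their number is at most $C(\delta)(r_z/\sigma)^k\,\mathcal P(E-\delta)$.

Summing over $G$, using (5.6), and taking the supremum gives
$$\mathcal P(E)\le C_2C_3q^{-1}\mathcal P(E)+C(\delta)\big(1+\mathcal P(E-\delta)\big).$$
Choose $q\ge\max(2,2C_2C_3)$. Then $\mathcal P(E)\le C(1+\mathcal P(E-\delta))$. Since $\Theta(\cdot,1)\le C\Lambda$ on $S$, a number of iterations independent of $\sigma$ proves the proposition. ∎

**Proof of Theorem A.** Maximal $\sigma$-separated sets, Proposition 5.5 and a finite cover by charts give the covering estimates in (b) and (c). They also show that $\nu=\mathcal H^k|_S$ satisfies $\nu(B_r(z))\le Cr^k$ for $r\le r_1$. If $k=0$, then $S$ is finite. If $k\ge1$, then Lemma 5.2, Fubini's theorem and (5.2) give
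$$\int_S\int_0^{r_1}b_\nu(z,r)\frac{dr}r\,d\nu\le C\int_S\int_0^{r_1}W(z,r)\frac{dr}r\,d\nu<\infty .$$
So $S$ is countably $k$-rectifiable by (R6). This proves (b) and (c).

For (a), recall that for a $W^{1,2}$ map the set where $\limsup_{r\to0}r^{2-m}\int_{B_r(x)}|Dv|^2>0$ is $\mathcal H^{m-2}$-null. By (R1), this handles the interior. By Proposition 3.3, it also handles the boundary when $\beta=0$. When $\beta\ne0$, the boundary part is covered by (b). ∎

## 6. Proof of Theorem B

We first note that stationarity is preserved when a map is extended constantly in additional variables $x_2$. These may range over $\mathbb R^l$ with weight $w=1$, or over $[0,\infty)$ with weight $w=y^\beta$. Equation (2.2), and the original components of $X$ in (2.3), are handled slice by slice. The new components $X_2$ contribute only through $\int\operatorname{div}_{x_2}(wX_2)\,dx_2$, which is zero.

**Part (iii).** By [JLY, Corollary 1.2], for $m-1\ge3$ there is a stationary harmonic map $u$ from a ball of $\mathbb R^{m-1}$ into a smooth closed manifold with $\dim\operatorname{sing}u=m-3$. Take $v(x',y)=u(x')$.

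**Part (ii).** The map $p\mapsto p/|p|$ from $\mathbb R^3$ to $\mathbb S^2$ minimises the Dirichlet energy on balls [BCL]. For $m\ge4$, let $v(x)=(x_1,x_2,x_3)/|(x_1,x_2,x_3)|$. Comparing energies on slices with $x_4,\dots,x_m$ fixed shows that $v$ is minimising on $H$.

**Part (i).** It suffices to treat $m=3$. Let $-1<\beta<0$. Use the coordinates
$$x=\rho\,(\operatorname{sech}t\cos\vartheta,\ \operatorname{sech}t\sin\vartheta,\ \tanh t),\qquad t\ge0,$$
and look for a map of the form
$$v=(\sin f(t)\cos\vartheta,\ \sin f(t)\sin\vartheta,\ \cos f(t)).$$
With $w=(\tanh t)^\beta$, the Euler–Lagrange equation is $(wf')'=w\sin f\cos f$. Equivalently,
$$f''=\lambda f'+\sin f\cos f,\qquad\lambda=-\frac{w'}w=\frac{|\beta|}{\sinh t\cosh t}.$$
The function $J=f'^2-\sin^2f$ satisfies $J'=2\lambda f'^2\ge0$.

*Step 1: shooting.* Let $f=f_a$ solve
$$f(t)=a+\int_0^t\frac1{w(\tau)}\Big(\int_0^\tau w\sin f\cos f\Big)d\tau .$$
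Since $\int_0^\tau w\le C\tau w(\tau)$, Picard iteration gives a unique solution on $[0,\infty)$. It satisfies $f'(t)=O(t)$ and depends continuously on $a$ in $C^1_{\rm loc}[0,\infty)$. For $a\in(0,\pi/2)$, we have $f'>0$ for $t>0$ as long as $f\le\pi/2$.

Define two subsets of $(0,\pi/2)$:

- $a\in I_+$ if, for some $T$, $f'>0$ on $(0,T]$ and $f(T)>\pi$;
- $a\in I_-$ if, for some $T$, $f<\pi$ on $[0,T]$ and $f'(T)<0$.

These sets are open and disjoint. We claim that if $a\in(0,\pi/2)$ lies in neither, then
$$f'>0\text{ on }(0,\infty),\qquad f\uparrow\pi,\qquad J\uparrow0.\tag{6.1}$$
Suppose there is a first $T>0$ with $f'(T)=0$ or $f(T)=\pi$. By ODE uniqueness, only one of these holds. If $f(T)=\pi$, then $a\in I_+$. If $f'(T)=0$, then $\pi/2<f(T)<\pi$, so $f''(T)<0$ and $a\in I_-$. Thus there is no such $T$, and $f$ increases to a limit $f_\infty\in(a,\pi]$.

Since $J$ is monotone and $\liminf_{t\to\infty}f'=0$, we get $J\uparrow-\sin^2f_\infty$ and $f'\to0$. The equation then forces $\sin f_\infty\cos f_\infty=0$. As $J\ge J(0)>-1$, we have $f_\infty=\pi$. This proves (6.1).

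*Step 2: $I_+\ne\emptyset$.* As $a\downarrow0$, $f_a/a$ converges in $C^1_{\rm loc}$ to the solution $F$ of the linearised integral equation. It satisfies $F(0)=1$, $F'\ge0$ and $F''=\lambda F'+F\ge F$. Hence $F'\ge\sinh t$, and
$$(F'^2-F^2)'=2\lambda F'^2\ge2|\beta|\tanh t .$$
So $F'(T)>F(T)$ for some $T$. For small $a$, it follows that $f_a<\pi/2$ on $[0,T]$ and $J(T)>0$. Then $f_a'\ge\sqrt{J(T)}$ on $[T,\infty)$, so $a\in I_+$.

*Step 3: $I_-\ne\emptyset$.* The function $1+J=f'^2+\cos^2f$ satisfies $(1+J)'\le2\lambda(1+J)$. Therefore
$$1+J(t)\le w(1)^2\,(1+J(1))\qquad\text{for }t\ge1 .$$
The right side tends to $0$ as $a\uparrow\pi/2$. So $\sup J<0$ for $a$ near $\pi/2$. This excludes both $a\in I_+$ and (6.1), so $a\in I_-$.

Since $(0,\pi/2)$ is connected, some $a$ lies in neither set. Fix the corresponding $f$ and $v$.

*Step 4: energy and regularity.* By (6.1), $0<f'\le1$ for $t>0$. Hence $\int_0^\infty f'^2\le\pi$, and
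$$-J(t)=\int_t^\infty2\lambda f'^2\le Ce^{-2t}\qquad(t\ge1).$$
So $\sin^2f=f'^2-J$ is integrable, and $\int_0^\infty w(f'^2+\sin^2f)\,dt<\infty$. By homogeneity,
$$\int_{B_r}y^\beta|Dv|^2=Cr^{1+\beta}<\infty.\tag{6.2}$$

Since $f\to\pi$, the map $v$ is continuous across the positive $y$-axis. This axis has zero capacity, so $v$ is a continuous weak solution in $\{y>0\}$. It is therefore smooth there (see [Sn]). Moreover $v\in C^1(H\setminus\{0\})$, with $\partial_yv=O(y)$ locally. Integrating by parts over $\{y>\tau\}$ produces boundary terms of size $O(\tau^{1+\beta})$. Thus (2.2) and (2.3) hold for test fields supported away from $0$.

*Step 5: the origin.* Cut off the test fields at radius $r$. By (6.2) and the Cauchy–Schwarz inequality, the error in (2.2) is $O(r^{1+\beta})$. The error in (2.3) is also $O(r^{1+\beta})$, provided $X(0)=0$.

For general $X$, let $\mathcal R(x',y)=(-x',y)$. Since $v\circ\mathcal R=\mathcal R\circ v$, the left side of (2.3) is unchanged when $X$ is replaced by $\frac12(X+\mathcal R\circ X\circ\mathcal R)$. This field vanishes at $0$, because $X^3(0)=0$.

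So $v$ is stationary. It is nonconstant and homogeneous of degree zero, hence discontinuous at $0$. It is smooth at the other boundary points by (R2). Therefore $\operatorname{sing}v=\{0\}$. ∎
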